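\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title[Cluster containments for cyclic symmetry loci]{A short proof of Fraser's cluster containments for cyclic symmetry loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the points of $\Gr(k,n)$ fixed by a power of the cyclic shift of order at least $k$. Fraser attached a generalized cluster seed to the component containing the totally positive fixed points. He proved that the homogeneous coordinate ring of this component lies between the lower bound algebra and the Laurent ring of the seed. We give a short, self-contained proof by linear algebra, valid for all values of the parameters. It needs neither positroid combinatorics nor any theorem about cluster algebras.
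\end{abstract}

\maketitle

\section*{Introduction}
Let $\rho$ be the cyclic shift of the Grassmannian $\Gr(k,n)$, and suppose that $n=p\ell$ with $p\ge k$. The totally positive points fixed by $\rho^\ell$ lie in a component $\mcd\cong(\bbp^{\ell-1})^k$ of the fixed locus. Fraser \cite{Fraser} constructed a seed of Pl\"ucker coordinates $x_1,x_2,\dots$ on $\mcd$, of the generalized kind introduced by Chekhov and Shapiro \cite{CS}. The exchange relation for $x_1$, his {\sl higher orbifold Ptolemy relation}, has degree $k$ and $q$-binomial coefficients. The other relations are binomial. His main result \cite[Theorem 7.5]{Fraser} says that every element of the homogeneous coordinate ring $\bbc[\mcd]$ is a Laurent polynomial in this seed, and that every mutation of the seed produces an element of $\bbc[\mcd]$.

The proof in \cite{Fraser}, the only one we know of, compares $\mcd$ with the ambient Grassmannian. For the Laurent property, chains of affine permutations and bridge graphs show that the seed comes from a weakly separated collection. This is extended to a Grassmannian cluster, and the added variables are shown to be proportional to $x_1$ on $\mcd$ \cite[Theorem 6.4, Lemmas 6.10 and 7.8]{Fraser}. One then invokes Scott's cluster structure \cite{Scott} and the Laurent phenomenon \cite{FZ}. The binomial relations are lifted to the Grassmannian. The orbifold Ptolemy relation comes from a Toeplitz determinant, which is evaluated using two families of Pl\"ucker relations, a trigonometric product formula, and an inductive row reduction \cite[Lemmas 7.12--7.18 and Section 11.2]{Fraser}.

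\medskip

This note proves the theorem (cf.~Theorem~\ref{thm:main}) directly on $\mcd$, by three independent observations.

First, in suitable coordinates $y_1,y_2,\dots$, the ratio $x_{m+1}/x_1$ is a determinant in $y_1,\dots,y_m$. The entry $y_m$ occurs once, and its cofactor is an earlier ratio of the same kind. Solving for the $y_m$ in turn gives the Laurent property.

Second, in an eigenbasis for $\rho^\ell$, the variable $x_1$ is a constant times a product of $k$ indeterminates. Its exchange polynomial is a product of $k$ determinants, and the $j$th indeterminate divides the $j$th row of the $j$th determinant.

Third, the neighbors of any other mutable variable $x_m$ are minors differing from $x_m$ in one column. At most two three-term Pl\"ucker relations show that $x_m$ divides its exchange binomial.

\medskip

Several ingredients have precedents. The description of $\mcd$ by eigenspaces and the Segre embedding is in \cite[Section 4]{Fraser}, building on Karp \cite{Karp}; we reprove the part we use. The divisibility in our second step is also a case of an identity of Gekhtman, Shapiro, and Vainshtein for Krylov matrices \cite[Proposition 8.1]{GSVDouble}, whose proof likewise uses eigenvalues. We need only divisibility, and not their formula for the quotient. The same authors use Hankel determinants of moments as cluster variables in \cite{GSVToda}, and the determinants in our first step are of this type when $\ell=2$. Combining Pl\"ucker relations at a six-valent vertex is a standard device, used for example in \cite[Section 4]{GSVStaircase}. We do not address Fraser's stronger conjecture concerning all seeds \cite[Conjecture 7.6]{Fraser}; see \cite{ALL} for recent work on related conjectures.

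\medskip

{\it Organization.} Section~\ref{secn:loci} puts coordinates on $\mcd$. Section~\ref{secn:seed} recalls the seed and states the theorem. Section~\ref{secn:proof} carries out the three steps and ends with two examples.

\section{The distinguished component}\label{secn:loci}
We realize $\bbc[\mcd]$ as a subring of a polynomial ring. Write $[r,s]=\{r,\dots,s\}$ and $[s]=[1,s]$. Throughout,
\[
k,\ell\ge2,\qquad p\ge k,\qquad n=p\ell .
\]
This is the full generality of \cite[Theorem 7.5]{Fraser}, since the locus and the seed there depend on $\ell$ only through $\gcd(\ell,n)$, which is assumed to be at least $2$.

Identify $\bbc^n$ with the space of sequences $(z_r)_{r\in\bbz}$ such that $z_{r+n}=(-1)^{k-1}z_r$. The {\sl cyclic shift} is given by $(\rho z)_r=z_{r+1}$. The space $\bbc^n$ is the direct sum of the $\ell$-dimensional eigenspaces
\[
E_t=\{z\colon z_{r+\ell}=tz_r\text{ for all }r\},\qquad t^p=(-1)^{k-1},
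\]
of $\rho^\ell$. A subspace is fixed by $\rho^\ell$ exactly when it is the sum of its intersections with the $E_t$. Prescribing the dimensions of these intersections splits the fixed locus in $\Gr(k,n)$ into finitely many disjoint products of Grassmannians. These are closed and irreducible, so they are its components.

For $j\in[k]$, put
\[
\lambda_j=\exp\bigl(\pi\sqrt{-1}\,(2j-k-1)/n\bigr),\qquad t_j=\lambda_j^\ell .
\]
The $t_j$ have product $1$, and they are distinct because $p\ge k$. The sequences $(\lambda_j^r)_r\in E_{t_j}$ span Karp's point $X_0\in\Gr(k,n)$ \cite{Karp}. By Vandermonde's formula, its Pl\"ucker coordinate in columns $r_1<\dots<r_k$ of $[n]$ is $\prod_{i<j}\sin(\pi(r_j-r_i)/n)$, up to a common factor. So $X_0$ is totally positive. Fraser's {\sl distinguished component} is therefore the one through $X_0$, namely
\[
\mcd=\{L_1\oplus\dots\oplus L_k\colon L_j\text{ is a line in }E_{t_j}\}\cong(\bbp^{\ell-1})^k .
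\]
We write $\bbc[\mcd]$ for its homogeneous coordinate ring in the Pl\"ucker embedding.

\begin{defn}
Let $P$ be the polynomial ring over $\bbc$ in the entries $\xi_{jr}$ of a $k\times\ell$ matrix with columns $v_1,\dots,v_\ell$. Define $v_r$ for all $r\in\bbz$ by
\[
v_{r+\ell}=Tv_r,\qquad T=\operatorname{diag}(t_1,\dots,t_k).
\]
For $I=\{r_1<\dots<r_k\}\subset\bbz$, put $\Delta_I=\det(v_{r_1},\dots,v_{r_k})\in P$. A monomial in $P$ is {\sl balanced} if it has the same degree in each of the $k$ rows of $(\xi_{jr})$.
\end{defn}

Since $\det T=1$, translating $I$ by $\ell$ does not change the minor: $\Delta_{I+\ell}=\Delta_I$.

\begin{lem}\label{lem:segre}
Sending the Pl\"ucker coordinates to the minors $\Delta_I$, $I\subset[n]$, identifies $\bbc[\mcd]$ with the span of the balanced monomials in $P$.
\end{lem}

\begin{proof}
Row $j$ of the matrix $(v_1,\dots,v_n)$ is $\sum_{r\in[\ell]}\xi_{jr}f_{jr}$ for a basis $f_{j1},\dots,f_{j\ell}$ of $E_{t_j}$. Thus this matrix parametrizes $\mcd$, and $\bbc[\mcd]$ is the subring of $P$ generated by its maximal minors. These minors are the coordinates of the wedge product of the rows,
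\[
\sum_{r_1,\dots,r_k\in[\ell]}\xi_{1r_1}\cdots\xi_{kr_k}\;f_{1r_1}\wedge\dots\wedge f_{kr_k}.
\]
The wedge products in this sum are linearly independent. So the minors have the same linear span as the monomials $\xi_{1r_1}\cdots\xi_{kr_k}$, whose products are exactly the balanced monomials.
\end{proof}

In particular $\Delta_I\in\bbc[\mcd]$ for every $k$-subset $I\subset\bbz$.

\section{Initial seed}\label{secn:seed}
We recall the seed of \cite[Definitions 7.1 and 7.2]{Fraser}. Set
\[
N=(k-1)(\ell-1),\qquad c=1+(k-1)\ell .
\]

\begin{defn}[Initial cluster]
For $m=(j-1)(\ell-1)+i$ with $j\in[k]$ and $i\in[\ell]$, put\footnote{The displayed formula in \cite[Definition 7.1]{Fraser} has the misprint $[i,i+j-1]$ for this interval. We follow the sentence after that formula and the accompanying figure.}
\[
I_m=[m,m+j-1]\cup\{1+s\ell\colon j\le s<k\},\qquad x_m=\Delta_{I_m}.
\]
(The pairs $(j,\ell)$ and $(j+1,1)$ give the same $m$ and the same set.) The variables $x_1,\dots,x_N$ are mutable, and $x_{N+1},\dots,x_{N+\ell}$ are frozen.
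\end{defn}

Each $x_m$ is nonzero, since $I_m\subset[n]$ and $X_0$ is totally positive.

Let $b_1<b_2<\cdots$ be the positive integers not congruent to $1$ modulo $\ell$, so that $b_{i+\ell-1}=b_i+\ell$. The interval $[m+j-1]=[(j-1)\ell+i]$ contains exactly $m-1$ of them. This gives the description we will use:
\begin{equation}\label{eq:I}
I_1=\{1,1+\ell,\dots,c\},\qquad I_m=\bigl(I_1\cup\{b_1,\dots,b_{m-1}\}\bigr)\setminus[m-1].
\end{equation}

\begin{defn}[Exchange polynomials]
The quiver of the seed consists of the triangles $x_{m+1}\to x_m\to x_{m+\ell}\to x_{m+1}$ for $m\in[N]$. The variable $x_1$ has exchange degree $k$. Its coefficients $\eta_s$ are the symmetric $q$-binomial coefficients $\genfrac{[}{]}{0pt}{}{k}{s}_q$, evaluated at $q^{1/2}=\exp(\pi\sqrt{-1}/p)$. The other exchange degrees are $1$. Thus the exchange polynomials are
\begin{equation}\label{eq:F}
F_m=\begin{cases}
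\sum_{s=0}^k\eta_s\,x_2^s\,x_{\ell+1}^{k-s}&\text{if }m=1,\\[2pt]
x_{m+1}x_{m+\ell-1}+x_{m-1}x_{m+\ell}&\text{if }2\le m\le\ell,\\[2pt]
x_{m+1}x_{m+\ell-1}x_{m-\ell}+x_{m-1}x_{m+\ell}x_{m-\ell+1}&\text{if }m>\ell,
\end{cases}
\end{equation}
for $m\in[N]$. The {\sl lower bound algebra} $\mcl$ is the $\bbc$-algebra generated by $x_1,\dots,x_{N+\ell}$ and the mutated variables $F_m/x_m$.
\end{defn}

We can now state Fraser's theorem.

\begin{thm}[{\cite[Theorem 7.5]{Fraser}}]\label{thm:main}
For all $k,\ell\ge2$ and $p\ge k$, the variables $x_1,\dots,x_{N+\ell}$ are algebraically independent, and
\begin{equation}\label{eq:main}
\mcl\subseteq\bbc[\mcd]\subseteq\bbc[x_1^{\pm1},\dots,x_N^{\pm1},x_{N+1},\dots,x_{N+\ell}].
\end{equation}
\end{thm}

Before the proof, we note that each triangle of the quiver comes from a set of $k+1$ columns.

\begin{lem}\label{lem:triangle}
For $m\in[N]$, let $J_m=I_m\cup\{b_m\}$. Then $\min J_m=m<b_m<c=\max J_m$, and
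\[
J_m\setminus\{m\}=I_{m+1},\qquad J_m\setminus\{b_m\}=I_m,\qquad J_m\setminus\{c\}=I_{m+\ell}-\ell .
\]
\end{lem}

\begin{proof}
We have $m<b_m\le b_N=c-1$, so all but the last equality can be read off from \eqref{eq:I}. Also by \eqref{eq:I}, the set $I_{m+\ell}-\ell$ consists of the elements $\ge m$ of $(I_1\cup\{b_1,\dots,b_{m+\ell-1}\})-\ell$. The positive elements of the latter set are those of $I_1\setminus\{c\}$ together with $b_1,\dots,b_m$.
\end{proof}

\section{Proof of the containments}\label{secn:proof}
We begin with the right inclusion in \eqref{eq:main}. We then prove the left inclusion, which says that $x_m$ divides $F_m$ in $\bbc[\mcd]$, first for $m=1$ and then for $m\ge2$.

\subsection{The Laurent property}
Let $R$ be the ring on the right of \eqref{eq:main}, viewed inside the fraction field of $P$.

\begin{proof}[Proof of the right inclusion and of algebraic independence]
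Since $x_1\ne0$, the vectors $v_1,v_{1+\ell},\dots,v_c$ form a basis over this field. Let $\phi$ be the first coordinate in this basis, and put
\[
h_r=\phi(v_r),\qquad y_m=h_{b_m}.
\]
Let $G$ be the matrix with rows $\phi\circ T^{-s}$ for $0\le s<k$, so that $Gv_r$ has entries $h_r,h_{r-\ell},\dots,h_{r-(k-1)\ell}$. As $h_1=1$ and $h_{1+\ell}=h_{1+2\ell}=\dots=h_c=0$, the matrix $(Gv_1,Gv_{1+\ell},\dots,Gv_c)$ is lower unitriangular. Hence $\det G=1/x_1$, and for every $I$,
\begin{equation}\label{eq:h}
\Delta_I=x_1\det(h_{r-s\ell})_{0\le s<k,\ r\in I}.
\end{equation}

Let $m\in[k(\ell-1)]=[N+\ell-1]$ and $d=\lceil m/\ell\rceil$. By \eqref{eq:I},
\[
I_{m+1}=\{b_m,b_{m-1},\dots,b_{m-d+1}\}\cup\{1+s\ell\colon d\le s<k\}.
\]
In \eqref{eq:h}, the columns from the second set vanish in the first $d$ rows and form a unitriangular block in the remaining rows. Using $b_i-s\ell=b_{i-s(\ell-1)}$, we obtain
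\begin{equation}\label{eq:H}
\frac{x_{m+1}}{x_1}=\pm H_m,\qquad\text{where }H_m=\det\bigl(y_{m-i-s(\ell-1)}\bigr)_{0\le s,i<d}.
\end{equation}
The smallest subscript here is $m-(d-1)\ell\ge1$. The largest is $m$, and it occurs only at $s=i=0$. The cofactor of that entry is $H_{m-\ell}$, which we read as $1$ when $m\le\ell$. Therefore
\[
H_m-y_mH_{m-\ell}\in\bbz[y_1,\dots,y_{m-1}].
\]
By \eqref{eq:H}, $H_m$ lies in $R$, and $H_{m-\ell}$ is a unit of $R$ because $m-\ell+1\le N$. By induction, $y_m\in R$ for all $m\in[k(\ell-1)]$.

Thus $h_1,\dots,h_{k\ell}\in R$. By the Cayley--Hamilton theorem, every integer power of $T$ is a $\bbc$-linear combination of $1,T,\dots,T^{k-1}$, so every $h_r$ lies in $R$. Now \eqref{eq:h} gives $\bbc[\mcd]\subseteq R$.

It follows that the $N+\ell$ variables $x_m$ generate the fraction field of $\bbc[\mcd]$. Its transcendence degree is $\dim\mcd+1=N+\ell$, so they are algebraically independent.
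\end{proof}

\subsection{The orbifold Ptolemy relation}
Since $t_j=q^{j-(k+1)/2}$, the $q$-binomial theorem reads $\sum_s\eta_sz^s=\prod_j(1+t_jz)$. Hence
\begin{equation}\label{eq:factor}
F_1=\prod_{j=1}^k(x_{\ell+1}+t_jx_2)
\end{equation}
(cf.~\cite[Remark 7.4]{Fraser}).

\begin{proof}[Proof that $x_1$ divides $F_1$]
By Vandermonde's formula,
\[
x_1=\det(v_1,Tv_1,\dots,T^{k-1}v_1)=\xi_{11}\xi_{21}\cdots\xi_{k1}\prod_{i<j}(t_j-t_i).
\]
By Lemma~\ref{lem:triangle} for $m=1$, and because $\det T=1$,
\begin{align*}
x_2&=\det(v_2,Tv_1,\dots,T^{k-1}v_1),\\
x_{\ell+1}&=\det(v_1,v_2,Tv_1,\dots,T^{k-2}v_1)=-\det(Tv_2,Tv_1,\dots,T^{k-1}v_1).
\end{align*}
Consequently
\begin{equation}\label{eq:row}
x_{\ell+1}+t_jx_2=\det\bigl((t_j-T)v_2,\;Tv_1,\dots,T^{k-1}v_1\bigr).
\end{equation}
Row $j$ of this matrix is $\xi_{j1}\cdot(0,t_j,\dots,t_j^{k-1})$. So $\xi_{j1}$ divides the $j$th factor of \eqref{eq:factor}, and $F_1/x_1\in P$. This quotient is homogeneous of degree $k-1$ in each row of $(\xi_{jr})$, so it lies in $\bbc[\mcd]$ by Lemma~\ref{lem:segre}.
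\end{proof}

\subsection{The binomial relations}
Fix $m\in[2,N]$. For $r\in I_m$ and $s\in\bbz$, let $\br rs$ be the determinant obtained from $\Delta_{I_m}$ by putting $v_s$ in the place of $v_r$. For $r\ne r'$, the three-term Pl\"ucker relation says that $\br rs\br{r'}{s'}-\br r{s'}\br{r'}s$ is $x_m$ times the determinant with $v_s,v_{s'}$ in the places of $v_r,v_{r'}$. Hence
\begin{equation}\label{eq:swap}
\br rs\br{r'}{s'}\equiv\br r{s'}\br{r'}s\pmod{x_m\bbc[\mcd]},
\end{equation}
and this holds trivially for $r=r'$.

\begin{proof}[Proof that $x_m$ divides $F_m$]
Put
\[
a=m,\quad b=b_{m-1},\qquad a'=m-1,\quad b'=b_m,\quad c'=c+\ell .
\]
Then $a'<a\le b<b'<c<c'$. The set $I_m$ has first element $a$ and last element $c$. It contains $b$, say as its $\beta$th element. Let $\gamma$ be the number of its elements below $b'$. By Lemma~\ref{lem:triangle},
\[
I_m\cup\{b'\}=J_m,\qquad I_m\cup\{a'\}=J_{m-1},\qquad I_m\cup\{c'\}=J_{m-\ell}+\ell\quad(\text{if }m>\ell).
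\]
The elements that the lemma deletes from these three sets are $(a,b',c)$, $(a',b,c)$, and $(a,b,c')$, respectively. Applying the lemma, and moving the new column into increasing position, we find
\begin{align*}
\br a{b'}&=(-1)^{\gamma-1}x_{m+1},&\br c{b'}&=(-1)^{k-1-\gamma}x_{m+\ell},\\
\br c{a'}&=(-1)^{k-1}x_{m+\ell-1},&\br b{a'}&=(-1)^{\beta-1}x_{m-1},\\
\br b{c'}&=(-1)^{k-\beta}x_{m-\ell},&\br a{c'}&=(-1)^{k-1}x_{m-\ell+1},
\end{align*}
where the last line requires $m>\ell$.

If $m\le\ell$, then $b=a$ and $\beta=1$. By \eqref{eq:swap},
\[
(-1)^{k+\gamma}F_m=\br a{b'}\br c{a'}-\br a{a'}\br c{b'}\equiv0 .
\]
If $m>\ell$, then
\[
(-1)^{\beta+\gamma}F_m=\br a{b'}\br b{c'}\br c{a'}-\br a{c'}\br b{a'}\br c{b'}.
\]
By \eqref{eq:swap}, both terms on the right are congruent to $\br a{c'}\br b{b'}\br c{a'}$, so again $F_m\equiv0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We finish with small instances of the first two steps.

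\begin{example}[$k=3$, $\ell=2$]
Here $x_1,\dots,x_4$ are $\Delta_{135},\Delta_{235},\Delta_{345},\Delta_{456}$. The determinants \eqref{eq:H} give
\[
x_2/x_1=y_1,\qquad x_3/x_1=-y_2,\qquad x_4/x_1=y_1y_3-y_2^2 .
\]
Solving for $y_3=\Delta_{356}/x_1$ yields $\Delta_{356}=(x_1x_4+x_3^2)/x_2$.
\end{example}

\begin{example}[$k=2$]
Put $\delta=t_2-t_1$, so that $x_1=\delta\,\xi_{11}\xi_{21}$. The two factors \eqref{eq:row} are $\delta t_1\xi_{11}\xi_{22}$ and $\delta t_2\xi_{21}\xi_{12}$. Their product divided by $x_1$ is $\delta\,\xi_{12}\xi_{22}=\Delta_{2,\ell+2}$. We recover the orbifold Ptolemy relation of \cite{CS}:
\[
x_1\Delta_{2,\ell+2}=x_2^2+2\cos(\pi/p)\,x_2x_{\ell+1}+x_{\ell+1}^2 .
\]
\end{example}

\end{document}
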